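\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Fall-apart widths and stability of all-heavy pentaquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compact $1S$ pentaquarks made of $c$ and $b$ quarks have been predicted to have fall-apart widths of $0.1$--$4$ MeV. We show that the formula behind this prediction omits the dominant coupling to the continuum, which is the kinetic energy. For the same Hamiltonian we solve the coupled-channel problem in closed form, in a quark cluster model without final-state rescattering. The kinetic term gives each of the 38 states a width of $0.30$--$0.35$ GeV. With the full potential included, we prove within this model that every width exceeds 60 MeV, and exceeds 150 MeV in six of the ten flavor systems. We also prove, with no truncation, that an all-heavy pentaquark can be stable when there are three heavy flavors. In the heavy-quark limit, $QQqq\bar Q'$ lies below all baryon-meson thresholds if $m_Q\ge8m_{Q'}$ and $m_{Q'}>9m_q$.
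\end{abstract}

\maketitle

\section{Introduction}

Whether quarks form long-lived hadrons other than mesons and baryons is a question as old as the quark model. Systems of heavy quarks alone give the cleanest test, because their motion is nonrelativistic and light-meson exchange is suppressed. The di-$J/\psi$ structures first seen by LHCb~\cite{LHCb} have therefore drawn attention to the next such system, the all-heavy pentaquark.

Potential models with compact orbital wave functions place the lowest pentaquarks a few hundred MeV above the baryon-meson thresholds~\cite{An22,Gordillo,LLZ}. Liang, Liu and Zhong~\cite{LLZ} obtained 38 such $1S$ states in the ten flavor systems. With a first-order quark-exchange amplitude~\cite{BS}, which remains in use~\cite{Liang26}, they found fall-apart widths of $0.1$--$4$ MeV. A complex-scaling study of $cccc\bar c$ and $bbbb\bar b$ also reports very narrow states in this region~\cite{Yang}. Monte Carlo calculations that allow dissociation find no bound state, either for equal masses in potential nonrelativistic QCD~\cite{Assi} or for any $c,b$ content in the quark model~\cite{Song}. They address only the ground state. The present picture is thus that all-heavy pentaquarks are unbound but narrow.

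There is reason to doubt the narrow widths. Jaffe and Low stressed that a multiquark level computed with closed decay channels need not be a resonance~\cite{JL}. In numerical studies of pentaquarks with light quarks, most compact levels dissolve once the continuum is included~\cite{Hiyama,Meng}.

In this work we make this effect quantitative for all the states of Ref.~\cite{LLZ}. Our tools are the quark cluster model~\cite{OY}, the oscillator representation of scattering~\cite{HY} and Feshbach's projection~\cite{Feshbach}. We derive a closed formula for the widths, and a lower bound that holds for every color-spin state (Theorem~\ref{th1}). As in Ref.~\cite{LLZ}, excited hadrons and final-state rescattering are left out.

Moreover, we prove that three heavy flavors with separated masses give a pentaquark below all thresholds (Theorem~\ref{th2}). The mechanism is the heavy diquark-antiquark symmetry~\cite{SW} that binds $QQ\bar q\bar q$~\cite{ART,MW}. Song, Wu and Zhu described it qualitatively for $QQqq\bar s$ and found that the physical masses do not realize it~\cite{Song}. We add a proof with explicit mass ratios, which needs no hyperfine attraction.

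Section~\ref{frame} sets up the framework, Sec.~\ref{res} gives the results, and Sec.~\ref{sum} is a summary. The matrix elements are derived in the Appendix.

\section{Framework}\label{frame}

\subsection{Spectrum}

\subsubsection{Hamiltonian}

The quarks are labeled $1,\dots,4$ and the antiquark $5$. We write the Hamiltonian of Ref.~\cite{LLZ} as
\begin{align}
H&=\sum_i m_i+T+\sum_{i<j}g_{ij}v_{ij},\quad
g_{ij}=-\tfrac{3}{16}\bm\lambda_i\cdot\bm\lambda_j,\nonumber\\
v_{ij}&=br_{ij}-\frac{\kappa_{ij}}{r_{ij}}
+h_{ij}e^{-\sigma_{ij}^2r_{ij}^2}\,\bm\sigma_i\cdot\bm\sigma_j .\label{H}
\end{align}
Here $T$ is the internal kinetic energy, $\kappa_{ij}=4\alpha_{ij}/3$, and $h_{ij}=8\alpha_{ij}\sigma_{ij}^3/(9\sqrt\pi\,m_im_j)$. The parameters are $m_c=1.483$ GeV, $m_b=4.852$ GeV and $b=0.1425$ GeV$^2$. For the pairs $cc$, $bc$, $bb$ one has $\alpha_{ij}=0.5461$, $0.5021$, $0.4311$ and $\sigma_{ij}=1.1384$, $1.30$, $2.32$ GeV.

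\subsubsection{Pentaquark configuration}

There are four baryon-meson partitions, labeled by the quark $k$ that joins the antiquark. Let $e_k$ be the normalized singlet-singlet color state of partition $k$, and $\Pi_k=|e_k\rangle\langle e_k|$. Four color indices cannot be antisymmetrized, so the signs can be chosen such that $\sum_ke_k=0$. By permutation symmetry the $e_k$ then form a regular tetrahedron in the three-dimensional space of color singlets:
\begin{equation}\label{tetra}
\langle e_k|e_l\rangle=-\tfrac13\quad(k\ne l),\qquad \sum_{k=1}^4\Pi_k=\tfrac43 .
\end{equation}
Hence every color state has the same total overlap with the fall-apart channels.

The singlet and octet values of $g_{k5}$ give $g_{k5}=(9\Pi_k-1)/8$. For a quark $i$ in the baryon it follows that
\begin{equation}\label{ni}
g_{ik}e_k=-g_{i5}e_k=\frac{n_i}{\sqrt8},\qquad n_i=\frac{3e_i+e_k}{\sqrt8}.
\end{equation}
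The three $n_i$ are unit vectors orthogonal to $e_k$, with $\sum_in_i=0$ and $\sum_i|n_i\rangle\langle n_i|=\frac32(1-\Pi_k)$. The interaction $U_k$ between the two clusters therefore obeys
\begin{equation}\label{U}
\langle e_k|U_k=\frac1{\sqrt8}\sum_i\langle n_i|\,(v_{ik}-v_{i5}).
\end{equation}
In particular $\langle e_k|U_k|e_k\rangle=0$.

\subsubsection{Cluster basis}

Let $|0\rangle\propto e^{-\omega I/2}$ be the five-body oscillator ground state, where $I=\sum_{i<j}m_im_jr_{ij}^2/\sum_im_i$. The \emph{compact space} $P$ consists of $|0\rangle$ times any color-spin state. We take $\omega=0.30$ GeV, which reproduces the value $\langle T\rangle\simeq0.9$ GeV of Ref.~\cite{LLZ}.

The states of Ref.~\cite{LLZ} lie mainly in $P$. Their mean number of oscillator quanta is $\bar N=\langle T\rangle/\omega+\omega\langle I\rangle/2-6$. Only even numbers occur, so their weight in $P$ is
\begin{equation}\label{Z}
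Z\ge1-\bar N/2 .
\end{equation}
The tabulated kinetic energies and radii give $\bar N\simeq0.07$ for $cccc\bar c$. They give $Z\ge0.90$, $0.80$ and $0.63$ for the states with $\{1234\}\bar5$, $\{123\}4\bar5$ and $\{12\}\{34\}\bar5$ symmetry, respectively. Braces enclose identical quarks.

In each partition, $|0\rangle$ factorizes into a baryon Gaussian, a meson Gaussian and a Gaussian for their relative motion. A channel $\nu$ is a partition together with the spin states of the two hadrons, and $E_\nu$ is its threshold. Replacing the relative Gaussian by the $n$th $S$-wave oscillator function defines $|\nu,n\rangle$. The states with $n=0$ lie in $P$. Those with $n\ge1$ are orthogonal to $P$ and complete the two-hadron continuum.

Because $\langle e_k|U_k|e_k\rangle=0$, the matrix of $H$ within one partition is exactly $E_\nu+\frac\omega2\mathcal T$, where $\mathcal T$ is tridiagonal:
\begin{equation}\label{T}
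\mathcal T_{nn}=2n+\tfrac32,\quad
\mathcal T_{n,n+1}=\sqrt{(n+1)(n+\tfrac32)} .
\end{equation}

Our \emph{model} is $H$ restricted to this basis, with one omission. We drop the overlaps and matrix elements between different partitions when both states have $n\ge1$. These describe rescattering of the outgoing hadrons. Every matrix element that involves a compact state is kept, and is treated to all orders. The model commutes with permutations of identical quarks, so we may work with labeled quarks and take an antisymmetric initial state.

\subsection{Fall-apart decay}

The amplitude used in Ref.~\cite{LLZ} is $\langle BM|U_k|\Psi\rangle$, with a plane wave for the baryon-meson pair. The following exact property shows why it is small.

\begin{proposition}\label{null}
Let quarks $1,2,3$ have the same flavor, and let the orbital functions of $\Psi$ and of the baryon $(123)$ be symmetric in them. Then the Coulomb and linear potentials do not contribute to $\langle BM|U_4|\Psi\rangle$.

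Suppose also that particles $4$ and $5$ have the same flavor, that the orbital functions are symmetric in them, and that $\Psi$ is an $S$-wave state with $J=3/2$. Then the whole $S$-wave amplitude for a vector meson vanishes.
\end{proposition}

\emph{Proof.} In Eq.~(\ref{U}) the orbital integrals do not depend on $i$, and $\sum_in_i=0$. This removes the spin-independent terms. Under the second assumption the remainder is proportional to $\sum_i\langle n_i|\,\bm\sigma_i\cdot(\bm\sigma_4-\bm\sigma_5)$. It acts on the color-octet part of $\Psi$. There the Pauli principle requires $S_{123}=1/2$, and so $S_{45}=1$. The operator $\bm\sigma_4-\bm\sigma_5$ turns this into $S_{45}=0$. $\square$

The second statement applies, up to the small hyperfine distortion of the orbitals, to the $J=3/2$ states of $cccc\bar c$, $bbbb\bar b$, $cccb\bar b$ and $bbbc\bar c$. Their partial widths in Ref.~\cite{LLZ} are indeed only $9\times10^{-4}$, $5\times10^{-6}$, $8\times10^{-7}$ and $2\times10^{-5}$ MeV.

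A small value of this amplitude implies a long lifetime only if $\Psi$ is nearly orthogonal to the decay channels. A free baryon-meson wave packet, for example, has zero amplitude and disperses at once. By Eq.~(\ref{tetra}), the compact states are far from orthogonal to the channels. We therefore compute their self-energy.

Put $x=2(E-E_\nu)/\omega$. The spectral density of $\mathcal T$ in the state $n=0$ is $2\sqrt{x/\pi}\,e^{-x}$. Thus, for $x>0$,
\begin{align}
G(x)&\equiv\langle0|(x+i0-\mathcal T)^{-1}|0\rangle\nonumber\\
&=4\sqrt x\,D(\sqrt x)-2-2i\sqrt{\pi x}\,e^{-x},\label{G}
\end{align}
where $D$ is Dawson's integral~\cite{AS}. Eliminating the levels $n\ge1$ gives $1/G=x-\frac32-\Sigma(x)$. We define
\begin{equation}\label{gamma}
\gamma(x)=-\mathrm{Im}\,\Sigma(x)=\frac{2\sqrt{\pi x}\,e^{-x}}{|G(x)|^2}.
\end{equation}
At $x=0.5$, $1$, $1.5$, $2$, $2.5$, $3$ its values are $0.58$, $0.76$, $0.84$, $0.88$, $0.87$, $0.83$.

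Let $\varphi$ solve $(\mathcal T-x)\varphi=|0\rangle$ with $\varphi_0=0$. This is the scattering solution on the levels $n\ge1$, normalized by $\langle\varphi|\mathcal T|0\rangle=1$. The imaginary part of the resolvent on those levels is therefore $-\gamma\,|\varphi\rangle\langle\varphi|$. Eliminating them in all channels gives the exact propagator of the model in the compact space,
\begin{equation}\label{prop}
\mathcal G(E)=\big[E-H_P-\Delta(E)+\tfrac i2\Gamma(E)\big]^{-1}.
\end{equation}
Here $H_P$ is the compact mass matrix, $\Delta$ is Hermitian, and
\begin{equation}\label{width}
\langle\Phi|\Gamma(E)|\Phi\rangle=\omega\sum_\nu\gamma(x_\nu)\,|\mathcal M_\nu\Phi|^2 ,
\end{equation}
with $\mathcal M_\nu\Phi=\frac2\omega\langle\nu,\varphi|H|\Phi\rangle$. The internal Hamiltonians of the clusters drop out because $\varphi_0=0$. With Eq.~(\ref{U}) we obtain
\begin{equation}\label{M}
\mathcal M_\nu=\langle\chi_\nu|\Big[\langle e_k|+\frac1{\sqrt8}\sum_i\langle n_i|(f_{ik}-f_{i5})\Big].
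\end{equation}
Here $\chi_\nu$ is the spin state of the channel and
\begin{equation}\label{f}
f_{ij}=\tfrac2\omega\langle\varphi|v_{ij}|0\rangle=-F_{ij}+\eta_{ij}\,\bm\sigma_i\cdot\bm\sigma_j .
\end{equation}
The numbers $F_{ij}$ and $\eta_{ij}$ are given in Eqs.~(\ref{eta}) and (\ref{F}).

The first term of Eq.~(\ref{M}) comes from the kinetic energy. It has no counterpart in the first-order amplitude.

\section{Results and discussions}\label{res}

We begin with a bound that covers all the systems.

\begin{theorem}\label{th1}
In the model of Sec.~\ref{frame}, fix the flavors and $J$. Let $E$ lie between $75$ and $450$ MeV above each $S$-wave threshold. Then $\Gamma(E)\ge\Gamma_0$ as an operator, with
\begin{equation}
\Gamma_0=60\ \mathrm{MeV}.
\end{equation}
For the four $\{1234\}\bar5$ systems, $cccb\bar c$ and $bbbc\bar b$, one may take $\Gamma_0=150$ MeV. Whatever the matrix $H_P$, the spectral density of a normalized compact state at $E$ is at most $2/(\pi\Gamma_0)$.
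\end{theorem}

\emph{Proof.} All $x_\nu$ lie in $[\frac12,3]$. There $0.362\le\sqrt xD(\sqrt x)\le0.6424$~\cite{AS}, so $|\mathrm{Re}\,G|\le0.57$. The quantity $y=|\mathrm{Im}\,G|$ stays between $0.305$ and $1.521$. Hence $\gamma\ge y/(0.57^2+y^2)>0.57$.

Collect the amplitudes of partition $k$ into an operator $\langle e_k|+t_k$. The Appendix shows that
\begin{equation}\label{tau}
\|t_k\Phi\|\le\tau\,\|(1-\Pi_k)\Phi\|,
\end{equation}
with $\tau=0.33$ in general and $\tau=0.12$ in the six systems listed. For normalized $\Phi$, Eq.~(\ref{tetra}) gives $\sum_k\|\Pi_k\Phi\|^2=\frac43$ and $\sum_k\|(1-\Pi_k)\Phi\|^2=\frac83$. By the triangle inequality,
\begin{equation}
\langle\Phi|\Gamma|\Phi\rangle\ge0.57\cdot\tfrac43\,\omega\,(1-\sqrt2\,\tau)^2 .
\end{equation}
The right side exceeds 64 MeV and 157 MeV in the two cases. Finally, the bracket in Eq.~(\ref{prop}) has imaginary part at least $\Gamma_0/2$, so $\|\mathcal G\|\le2/\Gamma_0$. The spectral density is $-\mathrm{Im}\langle\Phi|\mathcal G|\Phi\rangle/\pi$. $\square$

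The proof does not use the values of $H_P$ or $E_\nu$, so we may insert the masses and thresholds of Ref.~\cite{LLZ}. Each of its 38 states lies between 155 and 432 MeV above each of its thresholds, so the theorem applies at all 38 masses. A Breit-Wigner peak of weight $Z$ and width $\Gamma_r$ has height $2Z/(\pi\Gamma_r)$, and must therefore have $\Gamma_r\ge Z\Gamma_0$. With the weights of Eq.~(\ref{Z}), this excludes widths of a few MeV.

\subsection{Pentaquarks with $\{1234\}\bar5$ symmetry}

There is one compact state for each of $J=3/2$ and $1/2$, and in both the four quarks have spin $S=1$. Recoupling to a spin-$3/2$ baryon gives the probabilities $w_P$ and $w_V$ of a pseudoscalar and a vector meson. They are $(\frac38,\frac58)$ for $J=3/2$ and $(0,1)$ for $J=1/2$; see also Ref.~\cite{An21}.

The $F_{ij}$ cancel by Proposition~\ref{null}. For the hyperfine term, let $P_{ij}$ exchange colors, so that $g_{ij}=(1-3P_{ij})/8$ and $\sum_{i<j\le4}P_{ij}=-2$. The Pauli principle gives $g_{ij}\bm\sigma_i\cdot\bm\sigma_j=(5+P_{ij})/8$, which sums to $7/2$ over the quark pairs. The sum over the quark-antiquark pairs is $\frac32(w_V-3w_P)-\frac14\bm\sigma_5\cdot\bm S$. This equals $-1$ for $J=3/2$ and $2$ for $J=1/2$.

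We subtract the parts internal to the baryon ($3/2$) and to the meson ($-3$ or $1$). The partial widths are then
\begin{equation}\label{four}
\Gamma_\nu=\tfrac43\,\omega\,w_\nu\,\gamma(x_\nu)\,(1+2\eta_{14}+y_\nu\eta_{15})^2 ,
\end{equation}
with $y_P=2$ and $y_V=-2$ for $J=3/2$, and $y_V=1$ for $J=1/2$.

\begin{table}[t]
\caption{Partial widths from Eq.~(\ref{four}), rounded to 10 MeV, and the total widths of Ref.~\cite{LLZ}. The energies $\epsilon_{P,V}$ above the two thresholds are taken from that work. All entries are in MeV.}\label{tab1}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 &$J^P$&$\epsilon_P$&$\epsilon_V$&$\Gamma_P$&$\Gamma_V$&Ref.~\cite{LLZ}\\ \hline
$cccc\bar c$&$3/2^-$&403&290&150&220&2.40\\
            &$1/2^-$&$\cdots$&322&$\cdots$&390&3.76\\
$cccc\bar b$&$3/2^-$&362&308&140&220&1.62\\
            &$1/2^-$&$\cdots$&323&$\cdots$&380&2.57\\
$bbbb\bar c$&$3/2^-$&355&301&140&220&0.72\\
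            &$1/2^-$&$\cdots$&323&$\cdots$&370&0.96\\
$bbbb\bar b$&$3/2^-$&415&354&140&220&0.55\\
            &$1/2^-$&$\cdots$&370&$\cdots$&370&0.84
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab1} lists the results. The totals are 100 to 650 times those of Ref.~\cite{LLZ}, and are comparable to the distance from threshold. They describe a broad continuum and should not be read as widths of isolated resonances.

We can check the leading rescattering term. For equal masses, the spin-independent exchange between the $n=1$ levels adds $\frac\omega2W$ to their energy, with $W$ given by Eq.~(\ref{W}). This divides the kinetic width by $|1-\frac23W\Sigma|^2$. For the $1/2^-$ state of $cccc\bar c$ one has $W=0.21$ and $\Sigma=-0.18-0.88i$, so the width falls by 6\%. This is an estimate, not a bound on all the omitted terms.

The strong coupling is also consistent with the absence of bound states in Refs.~\cite{Assi,Song}. For equal masses and no hyperfine force, $H_P$ lies exactly $3\omega/4$ above the threshold of the model. A pole then requires $x-\frac32=\frac43\Sigma$, that is, $(x-\frac32)G=4$. For $x<0$ we have $xG<1$ and $-\frac32G<-\frac32G(0)=3$, so there is none.

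Our result disagrees with the narrow $cccc\bar c$ poles at 8095 and 8098 MeV reported in Ref.~\cite{Yang}. Those poles are purely diquark-diquark-antiquark, and coincide with the masses of single uncoupled channels. Their color state has singlet-singlet probability $1/3$ in every partition, so Eq.~(\ref{M}) implies a large coupling to the continuum. An independent five-body calculation would be valuable.

\subsection{Pentaquarks with $\{123\}4\bar5$ and $\{12\}\{34\}\bar5$ symmetry}

For the other 30 states the kinetic contribution can be found without the mixing coefficients. At the masses of Ref.~\cite{LLZ}, all $\gamma(x_\nu)$ lie between $0.76$ and $0.88$. Equations~(\ref{tetra}) and (\ref{width}) then give
\begin{equation}\label{univ}
\Gamma_{\rm kin}=\tfrac43\,\omega\,\bar\gamma\simeq0.30\text{--}0.35\ \mathrm{GeV}
\end{equation}
for every state, where $\bar\gamma$ is an average over the channels. Theorem~\ref{th1} limits how far the potential can lower this value. The choice $\omega=0.45$ GeV, which suits the final hadrons better, raises $\Gamma_{\rm kin}$ to $0.4$--$0.5$ GeV.

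Hidden color gives no protection. The $\{123\}4\bar5$ states of Ref.~\cite{LLZ} are pure octet-octet in the partition $(123)(4\bar5)$, but they have singlet-singlet probability $4/9$ in each of the other three. They therefore fall apart mainly into $\Omega^{(*)}_{ccb}$ or $\Omega^{(*)}_{cbb}$ and a meson. The $\Omega_{ccc}$ and $\Omega_{bbb}$ channels, which dominate for several of these states in Ref.~\cite{LLZ}, are reached only through the hyperfine force.

\subsection{Pentaquarks with three flavors}

A compact state can still be long-lived if its channels are closed. From here on we do not use the cluster model.

Consider $J=5/2$ and the color state $C\propto e_1+e_2$, in which both $(12)$ and $(34)$ are antitriplets. Its color averages are
\begin{equation}\label{C}
\langle g_{12}\rangle=\langle g_{34}\rangle=\tfrac12,\qquad\langle g_{i5}\rangle=\tfrac14,
\end{equation}
and $\frac18$ for the other four pairs.

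With two flavors this color state alone never binds. Let $H_k$ be the sum of the baryon and meson Hamiltonians of partition $k$, including their relative motion. Let $H'$ treat $(34)$ as the meson and $(125)$ as the baryon. Then Eq.~(\ref{C}) gives $\langle C|H|C\rangle=\frac14(H_3+H_4)+\frac12H'$. If particles $3,4,5$ have the same flavor, all three operators are bounded below by the same physical threshold. This is a convexity argument of the kind used in Ref.~\cite{ART}, and it holds for any potential and mass ratio. A third flavor evades it.

\begin{theorem}\label{th2}
Let $m_1=m_2=M$, $m_3=m_4=m$ and $m_5=m'$, with $M\ge8m'$ and $m'>9m$. For $v_{ij}=-\kappa/r_{ij}$, the bottom of the $J^P=5/2^-$ spectrum lies below every baryon-meson threshold by at least
\begin{equation}
\kappa^2\,(m'/9-m).
\end{equation}
For the full Hamiltonian (\ref{H}) with a common $\alpha$, it lies below every threshold once the masses are large enough at fixed ratios.
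\end{theorem}

\emph{Proof.} We omit the rest masses and set $\kappa=1$. We use the hydrogen bound $p^2/2\mu-g/r\ge-\mu g^2/2$, and write $Q$, $Q'$, $q$ for the flavors of mass $M$, $m'$, $m$.

\emph{Thresholds.} In the baryon $QQq$ the $QQ$ motion contributes at least $-M/16$. The rest of the Hamiltonian is the average of two hydrogen operators with $g=1$ and reduced mass below $m$, so it contributes at least $-m/2$. The meson $q\bar Q'$ also lies above $-m/2$.

In the baryon $Qqq$, drop the kinetic energy of $Q$. Assign $2/3$ of the kinetic energy of each $q$ to its attraction to $Q$, and the remainder to the $qq$ attraction. Each of the three terms is at least $-3m/16$. The meson $Q\bar Q'$ lies above $-m'/2\ge-M/16$. Both kinds of threshold therefore obey
\begin{equation}\label{thr}
E_{\rm th}\ge-M/16-m .
\end{equation}

\emph{Trial state.} Take the color state $C$ with all spins up. Put $\bm\rho=\bm r_1-\bm r_2$, $\bm u=\bm r_5-(\bm r_1+\bm r_2)/2$ and $\mu=2Mm'/(2M+m')$. Use the orbital function $e^{-M\rho/4-au}$ with $a=\mu/2$. Multiply it by wide Gaussians in $\bm r_3-\bm r_4$ and in the separation of the clusters $(34)$ and $(125)$. The state obeys the Pauli principle.

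The Gaussians cost arbitrarily little kinetic energy. By Eq.~(\ref{C}), all potential terms that involve $3$ or $4$ are negative and may be dropped. The $\rho$ motion gives $-M/16$, with $\langle\rho^2\rangle=48/M^2$.

The density in $\bm u$ is spherical and at most $a^3/\pi$. By Gauss's law its potential at distance $d$ is at least $a-2a^3d^2/3$. Taking $d=\rho/2$ gives $\langle1/r_{15}\rangle=\langle1/r_{25}\rangle\ge a(1-2\mu^2/M^2)$. Adding the kinetic energy $a^2/2\mu$, we find
\begin{equation}
\inf H\le-\frac M{16}-\frac\mu8\Big(1-\frac{4\mu^2}{M^2}\Big).
\end{equation}
Since $M\ge8m'$, we have $\mu\ge16m'/17$ and $\mu/M\le2/17$. The gain in the last term is then at least $546m'/4913>m'/9$. Comparison with Eq.~(\ref{thr}) proves the first claim.

\emph{Full Hamiltonian.} Multiply all masses by $\Lambda$ at fixed $b$, $\alpha$ and $\sigma_{ij}$, and rescale the trial state. The gap just found grows as $\Lambda$. The linear potential can only raise the thresholds, and it adds $O(1/\Lambda)$ to the trial energy. The hyperfine operator has norm $O(1/\Lambda^2)$. $\square$

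The ratios $72:9:1$ are sufficient but surely not optimal. The known heavy quarks do not meet them. The theorem shows that the absence of binding in Refs.~\cite{Assi,Song} depends on the quark masses and is not a general property of the color force.

\section{Summary}\label{sum}

We have reexamined the fall-apart decays of the $1S$ all-heavy pentaquarks. The Coulomb and confining forces cancel in the first-order amplitude for every $\Omega_{ccc}$ or $\Omega_{bbb}$ channel, which accounts for the small widths found with it. The kinetic energy, however, couples every compact color state to the continuum with the same total strength, and gives widths of about $0.3$ GeV. With the potential included, all widths exceed 60 MeV. For four identical quarks they are $0.36$--$0.39$ GeV. We therefore do not expect narrow peaks at the predicted $1S$ masses.

The width bounds are proved in the cluster model, which omits excited hadrons and rescattering. We have not proved them for the untruncated five-body problem. They say nothing about excited pentaquarks or about structures close to a threshold. The stability theorem involves no truncation: with three sufficiently separated heavy flavors, an all-heavy pentaquark cannot fall apart.

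\section*{APPENDIX}

\emph{Matrix elements.} Let $\mu_k$ be the baryon-meson reduced mass, $R$ the separation, and $\xi^2=\mu_k\omega R^2$. Then $|n\rangle=c_n^{-1}L_n^{1/2}(\xi^2)|0\rangle$ with $c_n^2=(3/2)_n/n!$. The Laguerre generating function gives
\begin{equation}
|s\rangle\equiv\sum_nc_ns^n|n\rangle=(1-s)^{-3/2}e^{-s\xi^2/(1-s)}|0\rangle ,
\end{equation}
and $\langle s|t\rangle=(1-st)^{-3/2}$. By Eq.~(\ref{T}), the function $Y(s)=\langle\varphi|s\rangle$ obeys $Y(0)=0$ and
\begin{equation}
\mathcal LY\equiv(1+s)^2Y'+\big[\tfrac32(1+s)-x\big]Y=1 .
\end{equation}
The solution is
\begin{equation}
Y(s)=\frac{e^{-x/(1+s)}}{(1+s)^{3/2}}\int_0^s\frac{e^{x/(1+t)}}{\sqrt{1+t}}\,dt .
\end{equation}
For $\frac12\le x\le3$ and $s\ge0$ we have
\begin{align*}
\mathcal Ls&=1+(\tfrac72-x)s+\tfrac52s^2\ge1,\\
\mathcal L(s-\tfrac32s^2)&=1-(x-\tfrac12)s-\tfrac{23-6x}{4}s^2-\tfrac{21}4s^3\le1 .
\end{align*}
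The integral kernel of $\mathcal L^{-1}$ is positive, so
\begin{equation}\label{Y}
\max(0,\,s-\tfrac32s^2)\le Y(s)\le s .
\end{equation}

Now let $i$ and $j$ lie in different clusters, with reduced mass $\mu_{ij}$. A fraction $z=\mu_{ij}/\mu_k$ of the variance of $\bm r_{ij}$ comes from $\bm R$. Between $\langle s|$ and $|0\rangle$ this variance is thus multiplied by $1-zs$. With $\theta=a/(a+\mu_{ij}\omega)$ we get $\langle s|e^{-ar_{ij}^2}|0\rangle=(1-\theta)^{3/2}\langle s|\theta z\rangle$. Therefore
\begin{equation}
\langle\varphi|e^{-ar_{ij}^2}|0\rangle=(1-\theta)^{3/2}\,Y(\theta z).
\end{equation}
For the hyperfine term $a=\sigma_{ij}^2$. Calling the corresponding value $\theta_{ij}$, we have
\begin{equation}\label{eta}
\eta_{ij}=\bar h_{ij}Y(\theta_{ij}z),\qquad \bar h_{ij}=\tfrac2\omega h_{ij}(1-\theta_{ij})^{3/2}.
\end{equation}
For the central potential we use
\begin{equation*}
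\frac\kappa r-br=\int_0^\infty\!\frac{da}{\sqrt{\pi a}}\Big[\kappa e^{-ar^2}+\frac b{2a}\big(e^{-ar^2}-1\big)\Big].
\end{equation*}
The constant drops out because $\varphi_0=0$, which leaves
\begin{equation}\label{F}
F_{ij}=\int_0^1\frac{d\theta}{2\sqrt\theta}\Big[K+A\,\frac{1-\theta}{2\theta}\Big]Y(\theta z).
\end{equation}
Here $A=4b/(\omega\sqrt{\pi\mu_{ij}\omega})$ and $K=4\kappa_{ij}\sqrt{\mu_{ij}/\pi\omega}$. Equation~(\ref{Y}) now gives
\begin{equation}\label{Fb}
0\le\tfrac13z(A+K)-F_{ij}\le\tfrac1{10}z^2(A+3K).
\end{equation}
The constants are collected in Table~\ref{tab2}.

\begin{table}[t]
\caption{Constants for $\omega=0.30$ GeV, and the intervals for $F_{ij}$ from Eq.~(\ref{Fb}). The reduced mass $\mu_k$ is in GeV.}\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lccc}
&$cc$&$bc$&$bb$\\ \hline
$A$&2.273&1.836&1.257\\
$K$&2.583&2.940&3.689\\
$\theta_{ij}$&0.853&0.832&0.881\\
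$\bar h_{ij}$&0.0687&0.0352&0.0314\\
$F$, $\mu_k=3.499$&0.297--0.344&0.404--0.517&0.550--1.143\\
$F$, $\mu_k=4.045$&0.263--0.297&0.363--0.448&0.545--0.989
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Proof of Eq.~(\ref{tau}).} We have $\|\bm\sigma_i\cdot\bm\sigma_j\|=3$. The Cauchy-Schwarz inequality gives $\sum_i\|\langle n_i|\Phi\rangle\|\le\frac3{\sqrt2}\|(1-\Pi_k)\Phi\|$. The hyperfine term thus contributes at most $\frac92\max\eta_{ij}$ to $\tau$. Over all partitions, $z$ is at most $0.417$, $0.529$ and $0.694$ for $cc$, $bc$ and $bb$ pairs. Hence $\eta_{ij}\le\bar h_{ij}\theta_{ij}z<0.025$, and the contribution is below $0.12$.

The central term is proportional to $\sum_in_i(F_{ik}-F_{i5})$. It vanishes if either hadron has a single flavor, which is always so in the six systems named in Theorem~\ref{th1}.

The remaining partitions are $\Omega_{ccb}^{(*)}B_c^{(*)}$ and $\Omega_{cbb}^{(*)}B_c^{(*)}$, with $\mu_k=3.499$ and $4.045$ GeV. By $\sum_in_i=0$ and Table~\ref{tab2}, the central term contributes at most
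\begin{equation}
\frac{|F_{bb}-2F_{bc}+F_{cc}|}{\sqrt8}\le\frac{0.68}{\sqrt8}<0.241 .
\end{equation}
In these partitions $\eta_{ij}<0.0193$. The total is below $0.241+0.087<0.33$. $\square$

\emph{Leading rescattering term.} Take equal masses and omit the hyperfine force. The normalized relative coordinates of two partitions $k\neq l$ have scalar product $q=1/6$, and $z=5/12$. The orbital overlap of $|k,s\rangle$ and $|l,t\rangle$ is $d^{-3/2}$, where $d=1-q^2st$. Relative to this overlap, the kinetic energy is $\frac{3\omega}4[4+(s+t+2q^2st)/d]$.

Three pairs straddle both partitions: $(kl)$, and $(i5)$ for the two other quarks. By Eq.~(\ref{ni}), their weights $\langle e_k|g|e_l\rangle/\langle e_k|e_l\rangle$ are $-1$ and $-\frac12$. Their variances are multiplied by $1-z(s+t\pm2qst)/d$, with the upper sign for $(kl)$. The coefficient of $st$ gives $\langle k,1|H-E|l,1\rangle=-\frac\omega2W$, where
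\begin{equation}\label{W}
W=\tfrac19z^2(A+3K)+\tfrac13q^2(\tfrac72-x).
\end{equation}
The four amplitudes $\langle e_l|\Phi\rangle$ sum to zero, so this acts on the $n=1$ level as a shift $+\frac\omega2W$.

\begin{thebibliography}{99}
\bibitem{LHCb} R.~Aaij \textit{et al.} [LHCb], Observation of structure in the $J/\psi$-pair mass spectrum, Sci. Bull. \textbf{65}, 1983 (2020).
\bibitem{An22} H.~T.~An, S.~Q.~Luo, Z.~W.~Liu and X.~Liu, Fully heavy pentaquark states in constituent quark model, Phys. Rev. D \textbf{105}, 074032 (2022).
\bibitem{Gordillo} M.~C.~Gordillo, J.~Segovia and J.~M.~Alcaraz-Pelegrina, A diffusion Monte Carlo calculation of fully heavy pentaquarks, arXiv:2409.04130.
\bibitem{LLZ} Z.~B.~Liang, F.~X.~Liu and X.~H.~Zhong, All-heavy pentaquarks, arXiv:2402.17974.
\bibitem{BS} T.~Barnes and E.~S.~Swanson, A diagrammatic approach to meson-meson scattering in the nonrelativistic quark potential model, Phys. Rev. D \textbf{46}, 131 (1992).
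\bibitem{Liang26} Z.~B.~Liang, J.~J.~Liu, M.~Y.~Chen, X.~H.~Zhong and Q.~Zhao, Hidden charm pentaquarks and the nature of $P_c$ states observed at LHCb, arXiv:2609.19749.
\bibitem{Yang} G.~Yang, J.~Ping and J.~Segovia, Fully charm and bottom pentaquarks in a lattice-QCD inspired quark model, Phys. Rev. D \textbf{106}, 014005 (2022), arXiv:2205.11548.
\bibitem{Assi} B.~Assi \textit{et al.}, Baryon-baryon, meson-meson, and meson-baryon interactions in nonrelativistic QCD, arXiv:2508.10090.
\bibitem{Song} J.~Z.~Song, W.~L.~Wu and S.~L.~Zhu, Landscape of pentaquark bound states with neural-network variational Monte Carlo, arXiv:2609.32624.
\bibitem{JL} R.~L.~Jaffe and F.~E.~Low, Connection between quark-model eigenstates and low-energy scattering, Phys. Rev. D \textbf{19}, 2105 (1979).
\bibitem{Hiyama} E.~Hiyama, A.~Hosaka, M.~Oka and J.~M.~Richard, Quark model estimate of hidden-charm pentaquark resonances, arXiv:1803.11369.
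\bibitem{Meng} Q.~Meng \textit{et al.}, Compact $sssc\bar c$ pentaquark states predicted by a quark model, arXiv:1907.00144.
\bibitem{OY} M.~Oka and K.~Yazaki, Nuclear force in a quark model, Phys. Lett. B \textbf{90}, 41 (1980).
\bibitem{HY} E.~J.~Heller and H.~A.~Yamani, New $L^2$ approach to quantum scattering: Theory, Phys. Rev. A \textbf{9}, 1201 (1974).
\bibitem{Feshbach} H.~Feshbach, A unified theory of nuclear reactions. II, Ann. Phys. (N.Y.) \textbf{19}, 287 (1962).
\bibitem{SW} M.~J.~Savage and M.~B.~Wise, Spectrum of baryons with two heavy quarks, Phys. Lett. B \textbf{248}, 177 (1990).
\bibitem{ART} J.~P.~Ader, J.~M.~Richard and P.~Taxil, Do narrow heavy multiquark states exist?, Phys. Rev. D \textbf{25}, 2370 (1982).
\bibitem{MW} A.~V.~Manohar and M.~B.~Wise, Exotic $QQ\bar q\bar q$ states in QCD, Nucl. Phys. B \textbf{399}, 17 (1993).
\bibitem{AS} M.~Abramowitz and I.~A.~Stegun, \textit{Handbook of Mathematical Functions} (Dover, New York, 1965), Chap.~7.
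\bibitem{An21} H.~T.~An, K.~Chen, Z.~W.~Liu and X.~Liu, Fully heavy pentaquarks, Phys. Rev. D \textbf{103}, 074006 (2021).
\end{thebibliography}

\end{document}
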